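\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue}
\usepackage{thmtools}
\usepackage{thm-restate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{prob}{Problem}

\newcommand{\PP}{\mathrm{PP}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\opsub}{\texttt{subdivide}}
\newcommand{\opjoin}{\texttt{join}}
\newcommand{\opabs}{\texttt{absorb}}
\newcommand{\oppair}{\texttt{pair}}

\title{A Sharp Diameter Bound for Partition Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vertices of the partition polytope $\PP(\kappa_1,\dots,\kappa_n)$ are the assignments of items to $n$ clusters of sizes $\kappa_1\ge\dots\ge\kappa_n\ge 1$. Borgwardt, Dvo\v{r}\'ak, Frederickson, Nix, and Yoo bounded its combinatorial diameter by $\kappa_1+\lceil\kappa_2/2\rceil$ and conjectured a bound of $\lceil 4\kappa_1/3\rceil+c$ for an absolute constant $c$.

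We prove the conjecture in a sharp form. The diameter is at most $\kappa_1+\lceil\kappa_2/3\rceil$, unless all clusters have size $3$ and $n\in\{6,10,14,\dots\}$, in which case it is $5$. This determines the diameter exactly for any even number $n\ge4$ of clusters of equal size. The proof builds on a technique for path odd-covers, in which additional edges are integrated into the two paths that handle a set of vertex-disjoint cycles. We integrate two entire cycles, and we use linear programming duality to position them.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Balinski and Russakoff proved that the Birkhoff polytope has diameter at most $2$~\cite{BR}. In other words, any assignment of $n$ items to $n$ places can be turned into any other by two cyclic exchanges. When a place may hold several items, the number of exchanges needed has remained unknown. For integers $\kappa_1\ge\dots\ge\kappa_n\ge1$ with sum $N$, the \emph{partition polytope} $\PP(\kappa_1,\dots,\kappa_n)$ is the set of nonnegative $n\times N$ matrices with row sums $\kappa_1,\dots,\kappa_n$ and all column sums equal to $1$. Its vertices are the assignments of $N$ items to $n$ clusters of the given sizes. Two vertices are adjacent exactly when they differ by a \emph{cyclic exchange}, in which distinct clusters $v_1,\dots,v_k$ each pass one item to the next in cyclic order~\cite{KW,B}. The \emph{diameter} of the polytope is the diameter of this adjacency graph.

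Partition polytopes are transportation polytopes, so they satisfy the Hirsch bound~\cite{BDF}. Borgwardt showed that their diameter is in fact at most $\kappa_1+\kappa_2$, however many clusters there are, and that it can be as large as $\lceil4\kappa_1/3\rceil$~\cite{B}. Related bounds for clusters of variable size were given by Borgwardt and Viss~\cite{BV}. The best upper bound to date is $\kappa_1+\lceil\kappa_2/2\rceil$, due to Borgwardt, Dvo\v{r}\'ak, Frederickson, Nix, and Yoo~\cite{BDFNY}. They conjectured that the lower bound is correct up to an additive constant.

\begin{conj}[\cite{BDFNY}]\label{conj:main}
There is a constant $c$ such that every partition polytope satisfies $\diam\PP(\kappa_1,\dots,\kappa_n)\le\lceil4\kappa_1/3\rceil+c$.
\end{conj}

The bound in~\cite{BDFNY} rests on the fact that three exchanges suffice when $\kappa_1=2$. Conjecture~\ref{conj:main} would follow if four exchanges sufficed when $\kappa_1=3$, but an example in the same paper shows that they do not.

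Our approach comes from an undirected relative of this problem. Borgwardt, Buchanan, Culver, Frederickson, Rombach, and Yoo~\cite{BBCFRY} studied \emph{path odd-covers}, which express a graph as a symmetric difference of paths. Any set of vertex-disjoint cycles is the symmetric difference of two paths, because the edges that link one cycle to the next are used twice and cancel. Their key observation is that these two paths have room to spare: further edges can be \emph{integrated} into them at no cost. In this work, we carry that observation over to cyclic exchanges, where a cancelling pair of edges becomes an item that travels through an intermediate cluster.

\subsection{Contributions}

Our main result is the following bound.

\begin{restatable}{thm}{Main}\label{thm:main}
Let $n\ge2$ and $\kappa_1\ge\dots\ge\kappa_n\ge1$. Then
\[\diam\PP(\kappa_1,\dots,\kappa_n)\le\kappa_1+\left\lceil\frac{\kappa_2}{3}\right\rceil,\]
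unless $\kappa_1=\dots=\kappa_n=3$ and $n\in\{6,10,14,\dots\}$. In that case the diameter is at most $5$.
\end{restatable}

Thus Conjecture~\ref{conj:main} holds with $c=1$, and with $c=0$ outside one family. The next theorem shows that the bound is attained for every value of $\kappa_1$, and that every member of the family is a true exception.

\begin{restatable}{thm}{Exact}\label{thm:exact}
Let $K\ge1$ and $n\ge4$, and suppose that $n$ is even or $n\ge3K+1$. For $n$ clusters of size $K$,
\[\diam\PP(K,\dots,K)=\begin{cases}5&\text{if $K=3$ and $n\equiv2\pmod 4$,}\\ \lceil4K/3\rceil&\text{otherwise.}\end{cases}\]
\end{restatable}

The difference of two assignments is an Eulerian digraph, which splits into $\kappa_1$ sets of vertex-disjoint cycles. We aim to handle three such sets $\pi,\alpha,\beta$ with four exchanges. One exchange reduces $\pi$ to a single cycle on a transversal $X$ of its cycles, and we may order $X$ as we like. A second exchange does the same for $\alpha$ and a transversal $Y$. These facts are recalled in Section~\ref{sec:difference}. In Section~\ref{sec:integration}, we give conditions under which both leftover cycles can be integrated into two exchanges that handle $\beta$.

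In Section~\ref{sec:upper}, we show that these conditions can be met unless $\pi,\alpha,\beta$ are three copies of one set of $2$-cycles. The main tool is that, if $\pi$ has as few cycles as possible, then $X$ can be chosen to contain no cycle of the digraph. We treat repeated sets of $2$-cycles directly and deduce Theorem~\ref{thm:main}. Theorem~\ref{thm:exact} is proved in Section~\ref{sec:lower}, and Section~\ref{sec:open} lists some remaining questions.

\section{Difference graphs and polycycles}\label{sec:difference}

Our digraphs may have loops and parallel arcs. We regard the vertices as clusters and an arc $u\to v$ as an \emph{item} that is located at $u$ and has target $v$. A \emph{step} chooses distinct vertices $v_1,\dots,v_k$ and one item located at each $v_i$, and moves that item to $v_{i+1}$, with indices modulo $k$. A step with $k\le1$ does nothing. A digraph is \emph{resolved} when all its arcs are loops, and $d(G)$ is the least number of steps that resolve $G$.

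The \emph{difference graph} of two assignments has an arc for each item, from its cluster in the first assignment to its cluster in the second. If $G$ is this digraph, then the distance between the two assignments in the polytope is $d(G)$. It is \emph{Eulerian}: at each vertex the indegree equals the outdegree. We call this number the \emph{degree} and write $\Delta(G)$ for its maximum. We write $G+H$ for the arc-disjoint union and $kG$ for the sum of $k$ copies of $G$. Since the items of $G$ and $H$ can be moved separately,
\[d(G+H)\le d(G)+d(H).\]

A \emph{cycle} is a directed cycle of length at least $2$. It is a \emph{digon} if its length is $2$ and a \emph{triangle} if its length is $3$. A cycle is resolved in one step. As in~\cite{BDFNY}, a \emph{polycycle} is a possibly empty union of vertex-disjoint cycles. We identify a polycycle $\pi$ with the permutation it defines, which fixes every vertex outside $V(\pi)$, and we compose permutations from right to left. A \emph{transversal} of $\pi$ consists of exactly one vertex from each of its cycles. A \emph{pairing} is a polycycle with at least two cycles, all of them digons.

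A \emph{tour} of a set $X$ is a cycle with vertex set $X$, or a loop if $|X|=1$, or the empty digraph if $X=\emptyset$. A vertex set \emph{contains} a cycle if it contains all the vertices of that cycle.

The following two lemmas are essentially known; see~\cite{BR,B,BDFNY}.

\begin{lem}\label{lem:decompose}
A loopless Eulerian digraph $G$ with $\Delta(G)\le K$ is a sum of $K$ polycycles.
\end{lem}

\begin{proof}
Add loops until all degrees equal $K$. The bipartite multigraph that joins the tail of each arc to a copy of its head is $K$-regular, so it splits into $K$ perfect matchings. After the loops are deleted, each matching is a polycycle.
\end{proof}

For a vertex set $Z$, let $\pi_Z$ be the permutation of $Z$ that sends $z$ to the first of $\pi(z),\pi^2(z),\dots$ to lie in $Z$.

\begin{lem}\label{lem:onestep}
Let $\pi$ be a polycycle, let $Z$ be a set meeting every cycle of $\pi$, and let $\pi^\circ$ be obtained from $\pi$ by adding a loop at each vertex of $Z\setminus V(\pi)$. Let $\tau$ be a tour of $Z$ such that
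\begin{equation}\label{eq:onestep}
\tau^{-1}\pi\text{ has at most one orbit of size greater than }1.
\end{equation}
Then one step turns $\pi^\circ$ into $\tau$ together with a loop at each vertex of $V(\pi)\setminus Z$.

Condition~\eqref{eq:onestep} holds if $\tau^{-1}\pi_Z$ is a tour of $Z$. In particular, it holds for every tour $\tau$ of $Z$ if each cycle of $\pi$ has exactly one vertex in $Z$.
\end{lem}

\begin{proof}
Let $\sigma=\tau^{-1}\pi$. By~\eqref{eq:onestep}, moving the item at each $v$ to $\sigma(v)$ is a step. The target of that item is $\pi(v)=\tau(\sigma(v))$, which proves the first claim.

We have $\sigma(v)=\pi(v)$ unless $\pi(v)\in Z$. Hence every orbit of $\sigma$ in $V(\pi)\cup Z$ meets $Z$, and $\sigma_Z=\tau^{-1}\pi_Z$. This proves the second claim. In the last case, $\pi_Z$ is the identity.
\end{proof}

In particular, $d(\pi)\le2$ for every polycycle $\pi$.

\section{Integration of two tours}\label{sec:integration}

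Throughout this section, $\beta$ is a polycycle and $X,Y$ are disjoint vertex sets such that $X$ contains no cycle of $\beta$. A vertex outside $X\cup Y$ is \emph{free}. Each cycle of $\beta$ is of one of three kinds:
\begin{itemize}
\item \emph{open}, if it has a free vertex;
\item \emph{mixed}, if it has no free vertex and meets both $X$ and $Y$;
\item \emph{pure}, if it is contained in $Y$.
\end{itemize}
An \emph{$X$-anchor} is either a vertex of $X\setminus V(\beta)$ or an open cycle that meets $X$. We define \emph{$Y$-anchors} in the same way. One cycle may be both an $X$-anchor and a $Y$-anchor, but different anchors are vertex-disjoint.

\begin{lem}\label{lem:integrate}
Let $a$ and $b$ be the numbers of pure and mixed cycles of $\beta$, respectively. Suppose that one of the following holds.
\begin{enumerate}[(i)]
\item There is a $Y$-anchor, and either $X=\emptyset$ or there is an $X$-anchor different from it.
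\item There are at least two $X$-anchors, and $b\ge2$.
\item There is an $X$-anchor, $b\ge1$, and either $a$ is even or $b$ is odd.
\end{enumerate}
Then there are tours $\tau_X$ of $X$ and $\tau_Y$ of $Y$ with $d(\beta+\tau_X+\tau_Y)\le2$.
\end{lem}

We construct the tours and the two steps together. A \emph{plan} for a digraph consists of two tours $A$ and $B$, each arc of which is labeled by one item, such that every item $u\to v$ is of exactly one of the following types:
\begin{itemize}
\item \emph{early}: it labels only an arc $u\to v$ of $A$;
\item \emph{late}: it labels only an arc $u\to v$ of $B$;
\item \emph{relayed via $h$}: it labels only an arc $u\to h$ of $A$ and an arc $h\to v$ of $B$.
\end{itemize}
An item is \emph{moved by $A$} if it is early or relayed, and \emph{moved by $B$} if it is late or relayed. Performing $A$ and then $B$ resolves the digraph in two steps.

The following operations enlarge a digraph along with its plan. All vertices that they introduce are new, meaning that they lie on neither $A$ nor $B$. An item that \emph{inherits} the type of a relayed item is relayed via the same vertex.

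\begin{description}
\item[$\opjoin$] Let $u\to v$ be relayed via $h$. Insert a vertex $f$ after $u$ on $A$ and before $v$ on $B$. Relay $u\to v$ via $f$ instead of $h$, and add a loop at $f$ that is relayed via $h$. This is a directed counterpart of the operation of the same name in~\cite{BBCFRY}.

\item[$\opabs$] Let $u\to v$ be relayed via $h$. Insert a vertex $z$ after $u$ on $A$ and before $v$ on $B$. Replace $u\to v$ by an early item $u\to z$ and a late item $z\to v$, and add a loop at $z$ that is relayed via $h$.

\item[$\oppair$] Let $g\colon u\to v$ be moved by $A$, and let $g'\colon u'\to v'$ be moved by $B$. Insert four vertices in the order $s,s',t,t'$ after $u$ on $A$, and in the order $s',s,t',t$ before $v'$ on $B$. Add two digons, with $s\to s'$ and $t\to t'$ early and with $s'\to s$ and $t'\to t$ late. Replace $g$ and $g'$ by the paths
\[u\xrightarrow{\text{early}}s\xrightarrow{\text{late}}t'\longrightarrow v
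\qquad\text{and}\qquad
u'\longrightarrow s'\xrightarrow{\text{early}}t\xrightarrow{\text{late}}v',\]
whose unmarked items inherit the types of $g$ and $g'$, respectively. We allow $g=g'$. This item is then replaced by the path $u\to s\to t'\to s'\to t\to v$, in which $t'\to s'$ inherits its type and the other items are as marked above.

\item[$\opsub$] Let $u\to v$ be moved by $A$. Insert a vertex $z$ after $u$ on $A$, and replace the item by an early item $u\to z$ and an item $z\to v$ that inherits its type. Symmetrically, if $u\to v$ is moved by $B$, insert $z$ before $v$ on $B$; now $z\to v$ is late and $u\to z$ inherits the type. Each version changes only one of $A$ and $B$, so the same vertex $z$ may be used once in each.
\end{description}

In each case, every arc of the new tours carries exactly one label, so the result is again a plan.

\begin{proof}[Proof of Lemma~\ref{lem:integrate}]
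Let $W$ denote the set of vertices currently on $A$ or $B$. We maintain a plan for a digraph that is the sum of
\begin{itemize}
\item a tour of $X\cap W$ and a tour of $Y\cap W$, called the \emph{$X$-tour} and the \emph{$Y$-tour}, and
\item for each cycle $C$ of $\beta$, the tour of $V(C)\cap W$ in the cyclic order of $C$.
\end{itemize}
We also maintain that the $Y$-tour has an item moved by $A$ and an item moved by $B$, and that the same is true of the $X$-tour if $X\ne\emptyset$. All four operations preserve this last property. The proof is complete once $W=V(\beta)\cup X\cup Y$.

\smallskip\noindent\textbf{Stage 1: the anchors.}
In case (i), let $e_1$ be a vertex of $Y$ in the $Y$-anchor. If $X=\emptyset$, take $A=B=(e_1)$, and let the $Y$-tour be a loop at $e_1$ relayed via $e_1$. Otherwise, let $e_2$ be a vertex of $X$ in the $X$-anchor, and take $A=B=(e_1\,e_2)$. The $Y$-tour is then a loop at $e_1$ relayed via $e_2$, and the $X$-tour is a loop at $e_2$ relayed via $e_1$.

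In case (ii) let $k=2$, and in case (iii) let $k=1$. Choose $e_1,\dots,e_k\in X$ in different $X$-anchors. Choose $k$ mixed cycles, and let $x_i\in X$ and $y_i\in Y$ lie on the $i$th of them. Take
\[A=(e_1\,x_1\,y_1\,\cdots\,e_k\,x_k\,y_k),\qquad B=(e_1\,y_1\,x_1\,\cdots\,e_k\,y_k\,x_k).\]
With indices modulo $k$, the $X$-tour consists of the early items $e_i\to x_i$ and the late items $x_i\to e_{i+1}$. The $Y$-tour consists of the items $y_i\to y_{i+1}$, relayed via $e_{i+1}$. The $i$th mixed cycle is represented by the early item $x_i\to y_i$ and the late item $y_i\to x_i$.

In all cases, exactly one item is relayed via each $e_i$. If the anchor of $e_i$ is an open cycle, choose a free vertex $f_i$ on it, and insert $f_i$ before $e_i$ on $A$ and after $e_i$ on $B$. Relay that item via $f_i$ instead, and represent the open cycle by an early item $f_i\to e_i$ and a late item $e_i\to f_i$.

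We now have a plan of the required form. In case (i), the $Y$-tour has a relayed item, and so does the $X$-tour if $X\ne\emptyset$. In cases (ii) and (iii), the $Y$-tour has $k$ relayed items.

\smallskip\noindent\textbf{Stage 2: the other cycles.}
Call a cycle of $\beta$ \emph{unused} if it is disjoint from $W$. For each unused open cycle, apply $\opjoin$ to any relayed item, with $f$ a free vertex of that cycle.

While there are two unused pure cycles, choose $s,s'$ on one and $t,t'$ on the other. Apply $\oppair$ with $g=g'$ a relayed item of the $Y$-tour.

While there are two unused mixed cycles, choose $s\in X$ and $s'\in Y$ on one, and $t\in Y$ and $t'\in X$ on the other. Apply $\oppair$ with $g$ on the $X$-tour and $g'$ on the $Y$-tour.

So far, this stage has not changed the number of relayed items on the $X$-tour or on the $Y$-tour. At most one pure cycle and one mixed cycle are still unused. We add each of them by $\opabs$, using either a relayed item of the $Y$-tour and a vertex $z\in Y$ of the cycle, or a relayed item of the $X$-tour and a vertex $z\in X$ of the cycle. The new loop at $z$ represents the cycle. There are enough relayed items for this. In case (i), the pure cycle uses the $Y$-tour and the mixed cycle uses the $X$-tour. In case (ii), the $Y$-tour has two relayed items. In case (iii) it has one, but $a$ and $b-1$ are not both odd, so at most one cycle is left.

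\smallskip\noindent\textbf{Stage 3: the other vertices.}
Now $W$ meets every cycle of $\beta$. It does so in at most two vertices, so the cyclic orders are correct. Add the remaining vertices $z$ one at a time. If $z$ lies on a cycle of $\beta$, apply $\opsub$ to the item in which $z$ belongs according to the cyclic order, using one of $A,B$ that moves this item. If $z$ lies in $X$ or $Y$, apply $\opsub$ to an item of the corresponding tour, using one of $A,B$ that does not yet contain $z$. A suitable item exists by the property we maintain.
\end{proof}

\begin{cor}\label{cor:four}
Let $\pi,\alpha,\beta$ be polycycles, and let $X$ and $Y$ be disjoint transversals of $\pi$ and $\alpha$. If Lemma~\ref{lem:integrate} applies to $(\beta,X,Y)$ or to $(\beta,Y,X)$, then $d(\pi+\alpha+\beta)\le4$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:onestep}, two steps turn $\pi$ and $\alpha$ into the tours given by Lemma~\ref{lem:integrate}, together with loops. Two more steps resolve the result.
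\end{proof}

The case $X=\emptyset$ gives a short proof of the key case of~\cite{BDFNY}, which we will need.

\begin{cor}[\cite{BDFNY}]\label{cor:two}
If $\alpha$ and $\beta$ are polycycles, then $d(\alpha+\beta)\le3$.
\end{cor}

\begin{proof}
We may assume that $\alpha$ is nonempty. Choose a pair of vertices on each cycle of $\alpha$ and on each cycle of $\beta$. These pairs form a union of two matchings, so they can be properly colored red and blue. Let $Y$ consist of the red vertex of each pair chosen for $\alpha$, and let $X=\emptyset$. Every cycle of $\beta$ has a blue vertex and is therefore open. Hence there is a $Y$-anchor, and Lemma~\ref{lem:integrate}(i) applies. One step turns $\alpha$ into $\tau_Y$ and loops, and two more suffice.
\end{proof}

\section{Upper bounds on the diameter}\label{sec:upper}

\subsection{Digraphs of maximum degree three}

In this subsection, we show that only one kind of digraph can prevent us from resolving three polycycles in four steps.

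\begin{prop}\label{prop:three}
Let $G$ be a loopless Eulerian digraph with $\Delta(G)\le3$. Then $d(G)\le4$ or $G=3\mu$ for some pairing $\mu$.
\end{prop}

By Corollary~\ref{cor:two}, we may assume that $\Delta(G)=3$. A \emph{factor} of $G$ is a polycycle in $G$ that covers every vertex of degree $3$. Fix a factor $\pi$ with the minimum number of cycles, and call this number $r$. By Lemma~\ref{lem:decompose}, we can write
\[G=\pi+\alpha+\beta\]
with polycycles $\alpha$ and $\beta$. Both are factors, so each has at least $r$ cycles. If $r=1$, then $d(G)\le1+3$. We therefore assume $r\ge2$ for the rest of this subsection.

\subsubsection{An acyclic transversal}

Call a linear order of $V(G)$ \emph{compatible} if each cycle of $\pi$ occupies an interval, in which its vertices appear in the order of the cycle from some starting vertex. For a subgraph $H$ of $G$, let $w(H)$ be the number of arcs of $H$ that go backward in the order. Every cycle $C$ satisfies $1\le w(C)\le|V(C)|-1$, and every cycle of $\pi$ has exactly one backward arc.

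The next lemma combines this count with duality. The method is borrowed from the work of Bessy and Thomass\'e~\cite{BT} and Seb\H{o}~\cite{Se} on covering strongly connected digraphs by cycles. For a function $\varphi$ on $V(G)$, we write $\varphi(H)$ for its sum over $V(H)$.

\begin{lem}\label{lem:potential}
For every compatible order, there is a function $\varphi\colon V(G)\to\mathbb Z$ such that
\begin{enumerate}[(a)]
\item $\varphi(C)\le w(C)$ for every cycle $C$ of $G$;
\item $\varphi(v)\le0$ for every vertex $v$ of degree less than $3$;
\item $\varphi(C)=1$ for every cycle $C$ of $\pi$, and $\varphi(G)=r$.
\end{enumerate}
The set $U=\{v:\varphi(v)\ge1\}$ meets every cycle of $\pi$ and contains no cycle of $G$.
\end{lem}

\begin{proof}
Add a loop at each vertex of degree less than $3$. Give the backward arcs weight $1$, and give all other arcs, including the loops, weight $0$. Consider the bipartite multigraph that joins the tail of each arc to a copy of its head. Its perfect matchings correspond to the factors of $G$, with loops at the uncovered vertices. The weight of a factor is at least its number of cycles, and hence at least $r=w(\pi)$. So $\pi$ corresponds to a perfect matching of minimum weight.

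By Egerv\'ary's theorem (see~\cite[Chapter~17]{Sch}), there are integers $\varphi^+(v)$ and $\varphi^-(v)$ such that $\varphi^+(u)+\varphi^-(v)$ is at most the weight of each arc $u\to v$, with equality on this matching. Let $\varphi=\varphi^++\varphi^-$. Summing these relations around cycles and loops gives (a), (b), and (c).

By (c) and integrality, $U$ meets every cycle of $\pi$. A cycle $C$ contained in $U$ would have $\varphi(C)\ge|V(C)|>w(C)$, contrary to (a).
\end{proof}

\subsubsection{Transversals without pure cycles}

We will use the following observation twice. Suppose that two factors consist of digons and have the same vertex set. Viewed as perfect matchings, they split this set into common edges and alternating cycles, and each alternating cycle can be traversed as a directed cycle of $G$. If such a cycle uses $\ell\ge2$ digons of one factor, then substituting it for these digons gives a factor with $\ell-1$ fewer cycles.

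\begin{lem}\label{lem:nopure}
Suppose that $\pi$ and $\alpha$ have disjoint transversals $X$ and $Y$, neither of which contains a cycle of $\beta$. Then $d(G)\le4$, or $\pi=\alpha=\beta$ is a pairing.
\end{lem}

\begin{proof}
Assume that $d(G)>4$, so that Corollary~\ref{cor:four} never applies. We refer to the conditions (i) and (iii) of Lemma~\ref{lem:integrate}. Here $a=0$, and the sets $X$ and $Y$ are nonempty and may be interchanged. If there is a mixed cycle, then by (iii) there is no anchor of either kind. If there is no mixed cycle, then every vertex of $X\cup Y$ lies in an anchor, and by (i) they all lie in the same one. So one of the following holds:
\begin{enumerate}[(A)]
\item $X\cup Y$ is the union of the vertex sets of the mixed cycles;
\item $X\cup Y$ lies on a single open cycle.
\end{enumerate}
In both cases, every vertex of $X\cup Y$ lies on a cycle of $\beta$ that meets both $X$ and $Y$.

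Suppose that some cycle $C$ of $\beta$ avoids $X\cup Y$. If $C$ is disjoint from $\alpha$, transfer $C$ from $\beta$ to $\alpha$ and add one of its vertices to $Y$. This vertex is a $Y$-anchor. So (iii) holds with $X$ and $Y$ interchanged in case (A), and (i) holds in case (B). If instead $C$ has a vertex $z$ on $\alpha$, let $y$ be the vertex of $Y$ on the same cycle of $\alpha$, and replace $y$ by $z$ in $Y$. Now $C$ is a $Y$-anchor and the cycle of $\beta$ through $y$ is an $X$-anchor, so (i) holds. Each outcome is a contradiction.

Thus every cycle of $\beta$ meets $X\cup Y$. Since $\beta$ has at least two cycles, we are in case (A), and $V(\beta)=X\cup Y$. If $\alpha$ has a vertex $z\notin X\cup Y$, the same replacement makes $z$ a $Y$-anchor and creates an $X$-anchor, so again (i) holds. Hence $V(\alpha)\subseteq X\cup Y$, and symmetrically $V(\pi)\subseteq X\cup Y$.

Each cycle of $\pi$ now has exactly one vertex in $X$ and at least one in $Y$, so $|X|\le|Y|$. The same argument for $\alpha$ gives $|Y|\le|X|$. Therefore $|X|=|Y|=r$, and each of $\pi$ and $\alpha$ consists of $r$ digons covering $X\cup Y$. So does $\beta$, which has at least $r$ cycles on these $2r$ vertices. By the observation above and the minimality of $r$, the three factors coincide.
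\end{proof}

\subsubsection{Choosing the second transversal}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
We first choose a compatible order. If $\alpha$ has a triangle whose vertices are not all on one cycle of $\pi$, fix one such triangle $T$ and arrange that $w(T)=1$. To see that this is possible, regard the cycles of $\pi$ and the vertices outside $\pi$ as blocks. If $T$ meets three blocks, order them along $T$. Otherwise $T=(u\,v\,z)$, where $u$ and $v$ share a block; start that block at $u$ and put the block of $z$ after it. If there is no such triangle, take any compatible order.

Let $\varphi$ and $U$ be given by Lemma~\ref{lem:potential}, and choose a transversal $X\subseteq U$ of $\pi$. Then $X$ contains no cycle of $G$.

Define an undirected multigraph $\Lambda$ whose nodes are the cycles of $\alpha$ and the cycles of $\beta$. Each vertex $v\in(V(\alpha)\cup V(\beta))\setminus X$ gives one edge of $\Lambda$. It joins the two nodes through $v$, or is a loop if only one node passes through $v$. Every node has an incident edge. A \emph{tree} will mean a component of $\Lambda$ that is a tree, and so has no loops or parallel edges. Each tree has nodes from both $\alpha$ and $\beta$, and it has at least two leaves. A leaf has exactly one vertex outside $X$, so it meets $X$. We call a tree an \emph{$\alpha$-tree} if all its nodes that meet $X$ belong to $\alpha$, and we define \emph{$\beta$-trees} likewise.

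Root each tree at a cycle of $\beta$, chosen to meet $X$ if possible, and assign to every other node of the tree the edge to its parent. In each remaining component, assign distinct incident edges to all nodes. This can be done by rooting a spanning tree at an end of an edge outside it, and giving that edge to its root. From now on, \emph{root} refers only to the roots of the tree components.

Let $Y$ be the set of vertices of $G$ assigned to the cycles of $\alpha$. Then $Y$ is a transversal of $\alpha$ disjoint from $X$. A cycle of $\beta$ that is not a root is open, since the vertex assigned to it is free. All vertices of a root outside $X$ are assigned to its children and hence lie in $Y$. So a root is pure if its tree is an $\alpha$-tree, and mixed otherwise.

If there is no $\alpha$-tree, then Lemma~\ref{lem:nopure} finishes the proof. The construction can also be made with $\alpha$ and $\beta$ interchanged. So we may assume that there are both an $\alpha$-tree and a $\beta$-tree. We suppose that $d(G)>4$ and derive a contradiction.

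Consider a $\beta$-tree. Its root is mixed. It also has a leaf $C$ other than the root, and $C$ is an $X$-anchor. Since Lemma~\ref{lem:integrate}(iii) fails, $b$ is even, and so $b\ge2$. Since (ii) fails, $C$ is the only $X$-anchor. The single vertex of $C$ outside $X$ is free, so $C$ is not a $Y$-anchor. Since (i) fails, there is no $Y$-anchor at all.

It follows that $X\subseteq V(\beta)$ and that every vertex of $Y$ lies on a root. Thus every cycle of $\alpha$ lies in a tree and is a child of its root. Any non-root cycle of $\beta$ in a tree is then a leaf, hence an $X$-anchor, hence equal to $C$. In the $\beta$-tree containing $C$, no cycle of $\alpha$ is a leaf, so each has a child. This tree is therefore a path $\beta_1,\alpha_0,\beta_2$, where $\alpha_0$ is a digon of $\alpha$ disjoint from $X$. Every other tree contains exactly one cycle of $\beta$.

We repeat this argument with $\alpha$ and $\beta$ interchanged. It shows that $X\subseteq V(\alpha)$ and that every cycle of $\beta$ lies in a tree. It also shows that one tree is a path $\alpha_1,\beta_0,\alpha_2$, where $\beta_0$ is a digon of $\beta$ disjoint from $X$, and that every other tree contains exactly one cycle of $\alpha$.

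So $\Lambda$ consists of these two paths and some number $m-2$ of isolated edges. As $\Lambda$ has no loops, $V(\alpha)=V(\beta)$. Each of $\alpha$ and $\beta$ consists of one digon disjoint from $X$ and $m$ cycles that have exactly one vertex outside $X$ and together cover $X$. Since $|X|=r$ and $r$ is minimum, we have $m\le r\le m+1$.

\begin{description}
\item[Case $r=m$] All cycles of $\alpha$ and $\beta$ are digons. The alternating cycle through $\beta_0$ uses $\alpha_1$ and $\alpha_2$. The two vertices of $X$ on $\alpha_1$ and $\alpha_2$ lie on different digons of $\beta$, neither of which is $\beta_0$. So this alternating cycle uses at least three digons of $\beta$. Substituting it gives a factor with at most $m-1<r$ cycles, a contradiction.

\item[Case $r=m+1$] Now $\alpha$ consists of $\alpha_0$, another $m-1$ digons, and one triangle with two vertices in $X$. These two vertices lie on different cycles of $\pi$, so this triangle is $T$. Hence $\varphi(C')\le w(C')=1$ for every cycle $C'$ of $\alpha$. Each vertex of $\alpha_0$ is the only vertex of $\beta_1$ or of $\beta_2$ outside $X$. Since $X\subseteq U$ and $U$ contains no cycle, neither vertex of $\alpha_0$ is in $U$, and so $\varphi(\alpha_0)\le0$. All vertices outside $\alpha$ have degree less than $3$. By Lemma~\ref{lem:potential},
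\[m+1=r=\varphi(G)\le\varphi(\alpha)\le m,\]
a contradiction.\qedhere
\end{description}
\end{proof}

\subsection{Multiples of a pairing}

Let $\mu$ be a pairing with $r\ge2$ digons, whose vertex sets we write as $\{i^+,i^-\}$ for $i\in\mathbb Z_r$. When $r$ is odd, $3\mu$ cannot be resolved in four steps (Proposition~\ref{prop:parity}). We show that the loss disappears when more copies are treated together.

\begin{lem}\label{lem:multiples}
We have $d(5\mu)\le7$, $d(6\mu)\le8$, and $d(9\mu)\le12$. If $r$ is even, then $d(3\mu)\le4$.
\end{lem}

\begin{proof}
For $5\mu$, use Lemma~\ref{lem:onestep} to turn two copies of $\mu$ into the tours $(1^+\cdots r^+)$ and $(r^-\cdots1^-)$. The resulting digraph contains the cycle $(1^+\cdots r^+\,r^-\cdots1^-)$, which we resolve in a third step. Apart from loops, all degrees are now $3$. The vertex $r^+$ has two different out-neighbors, $r^-$ and $1^+$, so what remains is not three copies of a pairing. By Proposition~\ref{prop:three}, four more steps suffice.

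For the other bounds, let $h$ be even. Suppose that we have subsets $P_i,Q_i$ of $\{1,\dots,h\}$, all of size $h/2$, with
\begin{equation}\label{eq:sets}
|P_i\cap P_{i+1}|+|Q_i\cap Q_{i+1}|=h/2\qquad\text{for all }i\in\mathbb Z_r.
\end{equation}
For $1\le j\le h$, define two cycles that visit the digons in the order $1,\dots,r$. The cycle $\tau_j$ uses only $i^+$ if $j\in P_i$, and only $i^-$ otherwise. The cycle $\sigma_j$ uses the arc $i^+\to i^-$ if $j\in Q_i$, and the arc $i^-\to i^+$ otherwise. We claim that
\begin{equation}\label{eq:cycles}
\tfrac h2\mu+\tau_1+\dots+\tau_h=\sigma_1+\dots+\sigma_h.
\end{equation}
The arcs within each digon agree. Consider the arcs from digon $i$ to digon $i+1$. On each side of~\eqref{eq:cycles}, each of $i^\pm$ is the tail of $h/2$ of them, and each of $(i+1)^\pm$ is the head of $h/2$ of them. So it suffices to compare the multiplicities of $i^+\to(i+1)^+$. These are $|P_i\cap P_{i+1}|$ and $|Q_{i+1}\setminus Q_i|$, which are equal by~\eqref{eq:sets}.

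By Lemma~\ref{lem:onestep}, $h$ steps turn $h$ copies of $\mu$ into $\tau_1,\dots,\tau_h$ and loops. So~\eqref{eq:cycles} gives $d(\frac{3h}2\mu)\le2h$.

It remains to find the sets. For $h=2$ and $r$ even, let $P_i=\{1\}$ and let $Q_i$ alternate between $\{1\}$ and $\{2\}$. For $h\in\{4,6\}$, choose $c\colon\mathbb Z_r\to\{1,2,3\}$ with $c(i)\ne c(i+1)$ for all $i$, and use the following table.
\[
\begin{array}{c|c|cc}
 & h=4 & \multicolumn{2}{c}{h=6}\\
c(i) & P_i=Q_i & P_i & Q_i\\ \hline
1&\{1,2\}&\{1,2,3\}&\{1,2,3\}\\
2&\{1,3\}&\{1,2,4\}&\{1,4,5\}\\
3&\{1,4\}&\{1,2,5\}&\{2,4,6\}
\end{array}
\]
Then~\eqref{eq:sets} reads $1+1=2$ for $h=4$, and $2+1=3$ for $h=6$.
\end{proof}

Proposition~\ref{prop:three} and Lemma~\ref{lem:multiples} already imply Conjecture~\ref{conj:main}. To obtain the exact bound, we need to replace one copy of $\mu$ in $6\mu$ by an arbitrary polycycle. We use a theorem usually attributed to Gleason: \emph{every even permutation of a $k$-element set is a product of two $k$-cycles} (see Bertram~\cite{Be}).

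\begin{lem}\label{lem:fiveplusone}
For every polycycle $\gamma$, we have $d(5\mu+\gamma)\le8$.
\end{lem}

\begin{proof}
We first find a set $Z\subseteq V(\mu)\cup V(\gamma)$ and a tour $\tau$ of $Z$ with the following properties: $Z$ has exactly one vertex on each digon of $\mu$, it meets every cycle of $\gamma$, and the pair $\gamma,\tau$ satisfies~\eqref{eq:onestep}.

If all cycles of $\gamma$ are digons, then $\mu$ and $\gamma$ form a union of two matchings. Let $Z$ be a color class of a proper $2$-coloring. By Lemma~\ref{lem:onestep}, any tour of $Z$ will do.

Otherwise, let $D$ be a cycle of $\gamma$ of length at least $3$, and choose a pair of vertices on each other cycle of $\gamma$. These pairs and the digons of $\mu$ form a graph on $V(\mu)\cup V(\gamma)$ whose components are paths and even cycles. The vertices of $D$ have degree at most $1$ in this graph, so they do not all lie in one component. Hence $D$ has an arc $u\to v$ between different components. Take a proper $2$-coloring in which $u$ and $v$ have the same color, and let $Z$ be their color class.

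If $\gamma_Z$ is even, then Gleason's theorem gives a tour $\tau$ for which $\tau^{-1}\gamma_Z$ is a tour of $Z$, and~\eqref{eq:onestep} holds. Suppose that $\gamma_Z$ is odd, and let $\theta$ be the transposition $(u\,v)$. Then $\gamma'=\gamma\theta$ is obtained from $\gamma$ by skipping $v$. The set $Z'=Z\setminus\{v\}$ meets every cycle of $\gamma'$. Also $\gamma'_{Z'}$ is even, since it has one point fewer than $\gamma_Z$ and the same number of orbits. As before, there is a tour $\tau'$ of $Z'$ such that $\gamma',\tau'$ satisfy~\eqref{eq:onestep}. Now $\tau=\tau'\theta$ is the tour of $Z$ obtained by inserting $v$ after $u$, and $\tau^{-1}\gamma=\theta\,(\tau')^{-1}\gamma'\,\theta$. So $\gamma,\tau$ satisfy~\eqref{eq:onestep} as well.

Name the vertices of $\mu$ so that $\tau$ visits $Z\cap V(\mu)$ in the order $1^+,\dots,r^+$. Take the cycles $\tau_1,\dots,\tau_4$ from the case $h=4$ of Lemma~\ref{lem:multiples}. Then $\tau_1=(1^+\cdots r^+)$, so $\tau$ is obtained from $\tau_1$ by subdividing arcs with vertices outside $V(\mu)$.

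In three steps, turn three copies of $\mu$ into $\tau_2,\tau_3,\tau_4$. Each vertex $i^+$ is missed by two of these cycles, so it now carries a loop. In particular, there is a loop at each vertex of $Z\setminus V(\gamma)$. By Lemma~\ref{lem:onestep}, a fourth step turns $\gamma$ and these loops into $\tau$. Apart from loops, we are left with $2\mu+\tau+\tau_2+\tau_3+\tau_4$. By~\eqref{eq:cycles}, this is a sum of four cycles, namely subdivisions of $\sigma_1,\dots,\sigma_4$.
\end{proof}

\subsection{The general bound}

We first state the bound in terms of the maximum degree.

\begin{thm}\label{thm:digraph}
Let $G$ be a loopless Eulerian digraph with $\Delta(G)\le K$. Then $d(G)\le\lceil4K/3\rceil$, unless $K=3$ and $G=3\mu$ for a pairing $\mu$ with an odd number of digons. In that case $d(G)\le5$.
\end{thm}

\begin{proof}
Write $G$ as a sum of $K$ polycycles. The case $K=1$ follows from Lemma~\ref{lem:onestep}, and the cases $K=2$ and $K=4$ follow from Corollary~\ref{cor:two}. The case $K=3$ follows from Proposition~\ref{prop:three} and Lemma~\ref{lem:multiples}, together with $d(3\mu)\le2+3$.

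Call three polycycles \emph{bad} if they are copies of one pairing. By Proposition~\ref{prop:three}, any three polycycles that are not bad can be resolved in four steps.

Let $K=6$. If five of the polycycles are copies of one pairing, apply Lemma~\ref{lem:fiveplusone}. Otherwise, split the polycycles into two triples. If one triple consists of copies of a pairing $\mu$, then the other has at least two members different from $\mu$. Swapping one of these with a copy of $\mu$ from the first triple leaves neither triple bad. Hence $d(G)\le8$.

Let $K\in\{5,9\}$. If all the polycycles are copies of one pairing, apply Lemma~\ref{lem:multiples}. Otherwise, some three are not bad. Then $d(G)\le4+3$ if $K=5$, and $d(G)\le4+8$ if $K=9$.

For every other $K$, we have $K\ge7$ and $K-6\ne3$. Resolve six of the polycycles in eight steps, and the others in $\lceil4(K-6)/3\rceil$ steps by induction.
\end{proof}

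We can now prove our main result.

\Main*

\begin{proof}
Let $G$ be the difference graph of two assignments with its loops deleted, so that vertex $i$ has degree at most $\kappa_i$. While vertex $1$ has degree greater than $\kappa_2$, resolve and delete a cycle through it. This takes at most $\kappa_1-\kappa_2$ steps and leaves an Eulerian digraph $G'$ with $\Delta(G')\le\kappa_2$. It suffices to finish in $\lceil4\kappa_2/3\rceil=\kappa_2+\lceil\kappa_2/3\rceil$ further steps. By Theorem~\ref{thm:digraph}, we may therefore assume that $\kappa_2=3$ and $G'=3\mu$, where $\mu$ is a pairing with an odd number $r\ge3$ of digons.

Suppose that some cluster $z$ is not in $V(\mu)$. It holds an item that is already at its target, which gives a loop at $z$. Let $Y$ be a transversal of $\mu$, and let $X=(V(\mu)\setminus Y)\cup\{z\}$. Then $z$ is an $X$-anchor and all digons of $\mu$ are mixed, so Lemma~\ref{lem:integrate}(iii) applies to $(\mu,X,Y)$. By Lemma~\ref{lem:onestep}, two steps turn the other two copies of $\mu$ and the loop at $z$ into $\tau_X$, $\tau_Y$, and loops. So four steps suffice, as required.

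Otherwise $n=2r\in\{6,10,14,\dots\}$ and $\kappa_2=\dots=\kappa_n=3$. All vertices other than $1$ have the same degree in $G$ as in $G'$, so no cycle was deleted. Hence $G=3\mu$ and $d(G)\le5$. This is at most $\kappa_1+1$ unless $\kappa_1=3$.
\end{proof}

\section{Lower bounds on the diameter}\label{sec:lower}

Consider $n\ge4$ clusters of size $K$, and let $\mu$ be a pairing with $r=\lfloor n/2\rfloor$ digons. Let $G_{n,K}$ be $K\mu$, together with $K$ loops at the remaining cluster if $n$ is odd. This is the difference graph of two vertices of $\PP(K,\dots,K)$. The example and its bound of $4K/3$ are from~\cite{B,BDFNY}. We give a proof because we need the case of equality.

\begin{lem}\label{lem:lower}
We have $d(G_{n,K})\ge4rK/(n+r)$.
\end{lem}

\begin{proof}
Fix a sequence of steps that resolves $G_{n,K}$, and consider an item of $K\mu$. If it moves only once, call the item and its move \emph{direct}, and give the move weight $1$. Otherwise, give its first and last moves weight $1/2$ each. All other moves have weight $0$, so the total weight is $2rK$.

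A step of length at least $3$ has at most one move within each digon of $\mu$, and hence at most $r$ direct moves. Its weight is therefore at most $(n+r)/2$. A step of length $2$ has weight at most $2<(n+r)/2$. The bound follows.
\end{proof}

\begin{prop}\label{prop:parity}
If $n\ge4$ is even and $d(G_{n,3})\le4$, then $n$ is divisible by $4$.
\end{prop}

\begin{proof}
Consider a resolution with steps at times $1,2,3,4$. Equality holds throughout the proof of Lemma~\ref{lem:lower}. So each step visits all clusters and makes one direct move within each digon, from a cluster that we call the \emph{entry} to its partner. All other moves go between different digons, and every item that is not direct moves exactly twice. If it moves at times $s<t$, we say that it has \emph{schedule} $(s,t)$. It is \emph{owned} by the digon in which it starts and \emph{hosted} by the digon in which it waits.

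Fix a digon $\{u,v\}$ with entry $u$ at time $1$. Let $1=s_1<\dots<s_k$ be the times with entry $u$, and let $t_1<\dots<t_\ell$ be the times with entry $v$. There are $k$ direct items from $u$ to $v$, so $k\le3$ and $\ell=4-k\ge1$. Exactly $3-\ell=k-1$ items from $v$ to $u$ are not direct. They leave $v$ at distinct times and reach $u$ at distinct times, all of which are among the $s_i$. Their schedules must therefore be $(s_i,s_{i+1})$ for $1\le i<k$. Similarly, the items from $u$ to $v$ that are not direct have schedules $(t_i,t_{i+1})$ for $1\le i<\ell$.

Four moves into or out of the digon remain. They show that $u$ hosts one item, with schedule $(1,t_\ell)$, and that $v$ hosts one item, with schedule $(t_1,s_k)$. In particular $t_1<s_k$, so $\{s_1,\dots,s_k\}$ is one of
\[\{1,3\},\qquad\{1,3,4\},\qquad\{1,4\},\qquad\{1,2,4\}.\]
In the first two cases, the digon owns exactly one item with schedule $(1,3)$ and hosts none. In the last two, it hosts exactly one such item and owns none. Hence the number $n/2$ of digons is twice the number of items with schedule $(1,3)$.
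\end{proof}

\Exact*

\begin{proof}
The upper bounds are given by Theorem~\ref{thm:main}. If $n=2r$, then Lemma~\ref{lem:lower} gives $d(G_{n,K})\ge4K/3$. If $n=2r+1\ge3K+1$, then $3r+1>4K$, and so
\[d(G_{n,K})\ge\frac{4rK}{3r+1}=\frac{4K}3-\frac{4K}{3(3r+1)}>\frac{4K-1}3.\]
In both cases $d(G_{n,K})\ge\lceil4K/3\rceil$. If $K=3$ and $n\equiv2\pmod4$, then $d(G_{n,K})\ge5$ by Proposition~\ref{prop:parity}.
\end{proof}

\section{Future work and open problems}\label{sec:open}

Theorems~\ref{thm:main} and~\ref{thm:exact} determine the largest diameter of a partition polytope for each value of $\kappa_1$. They do not determine the diameter for each sequence of cluster sizes. Small clusters can serve as intermediate stops for the items of large ones, and our bound uses this only to rule out exceptions.

\begin{prob}
Determine $\diam\PP(\kappa_1,\dots,\kappa_n)$ for all cluster sizes, up to an absolute additive constant.
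\end{prob}

A first case is that of an odd number of large clusters of equal size, where Lemma~\ref{lem:lower} and Theorem~\ref{thm:main} leave a gap.

\begin{prob}
For a fixed odd $n\ge5$, how does the diameter of the partition polytope with $n$ clusters of size $K$ grow as $K\to\infty$?
\end{prob}

\end{document}
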